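\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ps}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\ic}{\mathcal{I}}
\newcommand{\oc}{\mathcal{O}}
\newcommand{\lc}{\mathcal{L}}
\newcommand{\hc}{\mathcal{H}}
\newcommand{\zc}{\mathcal{Z}}

\begin{document}

\title[Factoriality, N\'eron-Severi groups and periods]
{Factoriality and N\'eron-Severi groups through the periods of a pencil}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $X\subset\Ps^{2m+1}$ have isolated singularities and be cut out on a
smooth hypersurface of degree $k$ by a hypersurface of degree
$n>\max\{k,2m+1\}$. Let $F$ be a very general hypersurface of degree $n$
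through $X$. Di Gennaro and Franco showed that $NS_m(X)$ maps onto $NS_m(F)$,
and that one of these spaces has dimension $1$ exactly when the other does.
For threefolds this is a criterion for factoriality. We give a short proof,
valid whenever $n>k$ and $n\geq 2+2/m$, which uses no vanishing cycles and no
theorem on monodromy. The main point is that the relevant periods of an
algebraic class along a pencil of hypersurfaces through $X$ are rational
functions. This follows from one integration by parts.
\end{abstract}

\maketitle

\section{Introduction}

Consider a complex threefold $X\subset\Ps^5$ which is a complete intersection
and has finitely many singular points. It is called {\it factorial} when its
homogeneous coordinate ring has unique factorization. This is a condition on
algebraic homology classes. For a projective scheme $Y$, let
$NS_p(Y)\subset H_{2p}(Y;\bC)$ be the subspace spanned by the classes of the
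$p$-dimensional subvarieties. Then
\begin{equation}\label{factor}
\text{$X$ is factorial}\quad\Longleftrightarrow\quad \dim NS_2(X)=1.
\end{equation}
The standard argument is recalled at the end of Section 3.

Di Gennaro and Franco \cite{DF1} discovered that the right-hand condition can
be tested on a smooth hypersurface containing $X$, and that the same is true in
every odd dimension. The purpose of this paper is to give a simpler proof of
their main results (\cite{DF1}, Theorems 1.1 and 1.2 and Corollary 1.3), in the
following form. Throughout, $m\geq1$.

\begin{theorem}\label{main}
Let $F,G\subset\Ps^{2m+1}$ be smooth hypersurfaces of degrees $n>k$, and put
$X=F\cap G$. Then the singular locus of $X$ is finite, and the push-forward
$H_{2m}(X;\bC)\to H_{2m}(F;\bC)$ is injective. In particular
$\dim NS_m(F)=1$ implies $\dim NS_m(X)=1$.
\end{theorem}

\begin{theorem}\label{mmain}
Let $G\subset\Ps^{2m+1}$ be a smooth hypersurface of degree $k$, and let $X$ be
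its complete intersection with a hypersurface of degree $n\geq k$. Suppose that
$X$ has isolated singularities. Then the general member of
$\lc=|\ic_{X,\Ps^{2m+1}}(n)|$ is smooth. If $n>k$ and $n\geq 2+2/m$, then
$NS_m(X)\to NS_m(F)$ is surjective for a very general $F\in\lc$.
\end{theorem}

{\it Very general} means outside a countable union of proper closed subsets.
This is also the meaning in \cite{DF1}, where $F$ is taken Noether-Lefschetz
general. The hypothesis $n>2m+1$ of \cite{DF1} implies $n\geq 2+2/m$, which is
the range of the classical Noether-Lefschetz Theorem. Together the two theorems
give:

\begin{corollary}\label{coro}
Let $X$ be as in Theorem \ref{mmain}, with $n>k$ and $n\geq2+2/m$, and let
$F\in\lc$ be very general. Then $NS_m(X)\to NS_m(F)$ is an isomorphism. For
$m=2$, the threefold $X$ is factorial exactly when $\dim NS_2(F)=1$.
\end{corollary}

We describe the earlier proofs and ours, beginning with Theorem \ref{main}. In
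\cite{DF1} its last assertion is obtained from three double point formulae, the
Hodge Index Theorem and a pencil of sections of $X$. The injectivity was proved
later, over $\bZ$ and in more general ambient varieties, in \cite{DF3}, Theorem
2.3, by means of Milnor fibres, a semistable degeneration and intersection
cohomology. It is taken up again in \cite{DF4}, Section 2, through the
Lefschetz Theorem with singularities and the homology of the blowing-up along
$X$. From these papers we borrow the idea of viewing $F$ as a hyperplane
section of a singular variety $Q$, and our proof is a shortening of theirs. We
use that $Q$ contains the cone over $X$, with complement $\Ps^{2m+1}-G$, and
that $Q-F$ is affine. Two exact sequences then give the result. The finiteness
of the singular locus, which \cite{DF1} quotes from \cite{FOV}, is checked
directly.

The harder statement is Theorem \ref{mmain}. In \cite{DF1} it is deduced from
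the irreducibility of the monodromy on the non-invariant part of
$H^{2m}(F;\bC)$. The simplest earlier proof we know follows the same plan, with
the improved irreducibility theorem of \cite{DF2}, Section 3 (see \cite{DF4},
Theorem 2.1). It needs a desingularization of $Q$, Deligne's theorems on
invariant cycles and on semisimplicity, Picard-Lefschetz theory, and a study of
the Milnor fibrations at the singular points of $Q$ as the hyperplane varies.
For related theorems with a base locus see \cite{Lopez}, \cite{OS} and
\cite{BN}.

Our proof uses none of these tools, and never examines a singularity of a
member of $\lc$. Its only input from Hodge theory is Griffiths' description of
the Hodge filtration of a smooth hypersurface. Let $f$ and $g$ be equations of
$F$ and $G$. An $m$-dimensional subvariety $Z\subset F$ moves along every
pencil $f-sgh=0$, and we expand its periods in powers of $s$. Integration by
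parts allows one to replace $\partial f/\partial x_i$ with
$\partial g/\partial x_i$ while passing from a Taylor coefficient to the
preceding one. Since the partial derivatives of $f$ generate all forms of large
degree, this is a linear recurrence, and the periods are rational functions of
$s$ (Lemma \ref{rational}). Hence all the conjugates of $Z$ over the pencil are
homologous to $Z$. Their sum is cut on $F$ by a cycle of $\Ps^{2m+1}$, up to
components in the base locus, and the theorem follows. The irreducibility
theorem is thus avoided; we do not reprove it.

The last step, summing the conjugates, is classical: see \cite{Moishezon} and
\cite{DF1}. The use of residues in Noether-Lefschetz problems, to first order,
is due to Carlson, Green, Griffiths and Harris \cite{CGGH}, and our integration
by parts is that of the Griffiths-Dwork reduction \cite{Griffiths}.
Deformations of all orders are used for divisors in \cite{Joshi} and
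\cite{RS2}, and Taylor series of periods are used to study Hodge loci in
\cite{Movasati}. What we have not found in the literature is Lemma
\ref{rational}, and its use in place of irreducibility.

From now on $\Ps=\Ps^{2m+1}$ and $e=n-k$. We write $S_j$ for the space of forms
of degree $j$ in $x_0,\dots,x_{2m+1}$, and $\partial_i=\partial/\partial x_i$.
Homology has complex coefficients unless stated otherwise. We use the following
consequence of the Lefschetz Hyperplane Theorem and Poincar\'e duality:
\begin{itemize}
\item[(L)] if $Y$ is a smooth complete intersection and
$\dim Y<2p\leq2\dim Y$, then $H_{2p}(Y)$ is spanned by the class of a linear
section.
\end{itemize}

\section{Proof of Theorem \ref{main} and consequences}

\begin{proof}[Proof of Theorem \ref{main}]
Let $f$ and $g$ be equations of $F$ and $G$. If $x\in\bC^{2m+2}$ represents a
singular point of $X$, then $df(x)=\lambda\,dg(x)$ with $\lambda\neq0$. Since
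$n\neq k$, we may rescale $x$ so that $\lambda=1$. The affine set defined by
the equations $\partial_if=\partial_ig$ has no point at infinity, because their
leading forms $\partial_if$ have no common zero in $\Ps$. So this set is
finite, and so is the singular locus of $X$.

Now add a variable $w$ of weight $e$. In the weighted projective space
$\Ps(1,\dots,1,e)$ put
$$
Q=\{f=wg\},\qquad K=\{f=g=0\}\subset Q .
$$
The complement of the vertex $v=(0:\dots:0:1)$ in this space is the total space
of $\oc_{\Ps}(e)$, with zero section $\Ps=\{w=0\}$. We have $Q\cap\Ps=F$ and
$K\cap\Ps=X$. Consider the diagram
$$
\begin{array}{ccccc}
H_{2m+2}(K)&\stackrel{a}{\longrightarrow}&H_{2m+2}(K,K-X)&\simeq&H_{2m}(X)\\[2pt]
{\scriptstyle b}\downarrow&&\downarrow&&\downarrow\\[2pt]
H_{2m+2}(Q)&\stackrel{c}{\longrightarrow}&H_{2m+2}(Q,Q-F)&\simeq&H_{2m}(F),
\end{array}
$$
whose arrows are induced by inclusions. On the right are two Thom isomorphisms.
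The upper one exists because $K-\{v\}$ is the total space of $\oc_X(e)$. The
lower one exists because, $F$ being smooth, $Q$ is smooth and transverse to
$\Ps$ along $F$. Both are given by cap product with the restriction of the Thom
class of $\oc_\Ps(e)$, so the diagram commutes. It suffices to show that $a$ is
bijective and that $b$ and $c$ are injective.

The map $a$ is bijective because $(x:1)\mapsto(tx:1)$, $0\leq t\leq1$,
contracts $K-X$ to $v$.

The kernel of $c$ is the image of $H_{2m+2}(Q-F)$. The homology of an affine
variety, singular or not, vanishes above its complex dimension
(\cite{Lazarsfeld}, Section 3.1). As $Q-F=Q\cap\{w\neq0\}$ is affine of
dimension $2m+1$, the map $c$ is injective.

The kernel of $b$ is the image of the Borel-Moore group $H^{BM}_{2m+3}(Q-K)$.
Solving $w=f/g$ identifies $Q-K$ with $\Ps-G$, and there is an exact sequence
\begin{equation}\label{BM}
0=H_{2m+3}(\Ps)\to H^{BM}_{2m+3}(\Ps-G)\to H_{2m+2}(G)\to H_{2m+2}(\Ps).
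\end{equation}
The last map is injective by (L). Hence $H^{BM}_{2m+3}(Q-K)=0$, and $b$ is
injective.

Thus $H_{2m}(X)\to H_{2m}(F)$ is injective. It embeds $NS_m(X)$ in $NS_m(F)$,
and $NS_m(X)\neq0$ since it contains the class of a linear section. This gives
the last assertion.
\end{proof}

In the proof of injectivity, the smoothness of $G$ served only to show that the
last map in (\ref{BM}) is injective. This remains true when $G$ has isolated
singularities (\cite{Dimca}, p. 161, Theorem (4.3)). Therefore:

\begin{corollary}
Let $F\subset\Ps^{2m+1}$ be a smooth hypersurface with $\dim NS_m(F)=1$. Then
$\dim NS_m(F\cap G)=1$ for every hypersurface $G$ of smaller degree with at
most isolated singularities.
\end{corollary}

\section{Proof of Theorem \ref{mmain} and consequences}

We first recall Griffiths' theorem (\cite{Griffiths}; \cite{Voisin}, Section
6.1). Let $F=\{f=0\}\subset\Ps$ be smooth of degree $n$, and put
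$$
\Omega=\sum_i(-1)^ix_i\,dx_0\wedge\dots\wedge\widehat{dx_i}\wedge\dots\wedge
dx_{2m+1},\qquad \delta=mn-2m-2 .
$$
Note that $n\geq2+2/m$ means $\delta\geq0$. For $\gamma\in H_{2m}(F)$, let
$\Gamma$ be a $(2m+1)$-cycle in $\Ps-F$ representing the tube over $\gamma$.
For $P\in S_{qn-2m-2}$ one has
$$
\int_\Gamma\frac{P\,\Omega}{f^q}
=2\pi\sqrt{-1}\int_\gamma\operatorname{Res}\frac{P\,\Omega}{f^q}.
$$
The theorem says that, for fixed $q$ with $1\leq q\leq 2m+1$, these residues
are exactly the primitive classes in $\bigoplus_{j<q}H^{2m-j,j}(F)$. We need
two consequences.

\begin{itemize}
\item[(G1)] If $\gamma\in NS_m(F)$, then $\int_\Gamma P\Omega/f^m=0$ for all
$P\in S_\delta$.
\item[(G2)] A real class $\gamma$ is determined by its degree and by the
periods $\int_\Gamma P\Omega/f^{m+1}$, $P\in S_{\delta+n}$.
\end{itemize}

Indeed, a form of type $(2m-j,j)$ with $j<m$ vanishes on an $m$-dimensional
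subvariety, which gives (G1). The residues with $q=m+1$ and their complex
conjugates span the primitive cohomology, which gives (G2).

Now fix a nonzero $g\in S_k$, with $e=n-k>0$. Each nonzero $h\in S_e$ defines a
pencil
\begin{equation}\label{pencil}
F_s=\{f-sgh=0\},\qquad F_0=F.
\end{equation}
For $|s|$ small, let $\gamma_s\in H_{2m}(F_s)$ be the parallel transport of
$\gamma$. The pairs $(\Ps,F_s)$ form a differentiably trivial family near
$s=0$. So, for $|s|$ small, the fixed cycle $\Gamma$ misses $F_s$ and
represents the tube over $\gamma_s$.

\begin{lemma}\label{rational}
Assume $\delta\geq0$. Suppose that for every nonzero $h\in S_e$ one has
$\gamma_s\in NS_m(F_s)$ for all sufficiently small $s$. Then, for every
$h\in S_e$ and every $P\in S_{\delta+n}$, the germ at $s=0$ of
$$
\varphi_P(s)=\int_\Gamma\frac{P\,\Omega}{(f-sgh)^{m+1}}
$$
is a rational function of $s$.
\end{lemma}

\begin{proof}
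By (G1), $\int_\Gamma A\Omega/(f-sgh)^m=0$ for $A\in S_\delta$, $h\in S_e$ and
$s$ small. Taking the coefficient of $s^j$ we get
$\int_\Gamma Ah^jg^j\Omega/f^{m+j}=0$. The powers $h^j$ span $S_{je}$, since
they include the $je$-th powers of all linear forms. As $\delta\geq0$, the
products $Ah^j$ span $S_{\delta+je}$. Hence
\begin{equation}\label{vanishing}
\int_\Gamma\frac{Bg^j\,\Omega}{f^{m+j}}=0
\qquad\text{for all $j\geq0$ and all $B\in S_{\delta+je}$.}
\end{equation}

For $j\geq0$ define a linear form $\lambda_j$ on $S_{\delta+n+je}$ by
$$
\lambda_j(U)=\binom{m+j}{j}\int_\Gamma\frac{Ug^j\,\Omega}{f^{m+j+1}} .
$$
The binomial series gives $\varphi_P(s)=\sum_{j\geq0}\lambda_j(h^jP)s^j$.

Let $B\in S_{\delta+(j+1)e+1}$. The function $R=Bg^{j+1}/f^{m+j+1}$ is
homogeneous of degree $-2m-1$. Therefore $R\,\iota_{\partial_i}\Omega$, where
$\iota$ denotes contraction, is a regular form on $\Ps-F$, and its differential
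is $(\partial_iR)\Omega$. By Stokes' Theorem
$$
\int_\Gamma\frac{(\partial_iB)g^{j+1}\Omega}{f^{m+j+1}}
+(j+1)\int_\Gamma\frac{B(\partial_ig)g^{j}\Omega}{f^{m+j+1}}
=(m+j+1)\int_\Gamma\frac{B(\partial_if)g^{j+1}\Omega}{f^{m+j+2}} .
$$
The first integral vanishes by (\ref{vanishing}), applied with $j+1$ in place
of $j$. Multiplying by $\binom{m+j}{j}/(j+1)$ we obtain
\begin{equation}\label{shift}
\lambda_{j+1}(B\,\partial_if)=\lambda_j(B\,\partial_ig).
\end{equation}

Now fix $h$. Since $F$ is smooth, the ideal generated by the $\partial_if$
contains all forms of large degree. Choose $r\geq0$ so that it contains
$S_{N+e}$, where $N=\delta+n+re$. Working on a basis of $S_N$, choose linear
maps $B_i:S_N\to S_{N+e-n+1}$ such that
$$
hU=\sum_iB_i(U)\,\partial_if,\qquad\text{and put}\qquad
T(U)=\sum_iB_i(U)\,\partial_ig .
$$
The degree of $T(U)$ is $N+e-n+k=N$, so $T$ is an endomorphism of the finite
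dimensional space $S_N$. Applying (\ref{shift}) to the forms $h^jB_i(U)$ gives
$$
\lambda_{r+j+1}(h^{j+1}U)=\lambda_{r+j}(h^j\,T(U))
\qquad(j\geq0,\ U\in S_N).
$$
By induction $\lambda_{r+j}(h^jU)=\lambda_r(T^j(U))$. Taking $U=h^rP$, we find
$$
\varphi_P(s)=\sum_{j<r}\lambda_j(h^jP)s^j
+s^r\lambda_r\big((1-sT)^{-1}(h^rP)\big),
$$
which is rational in $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mmain}]
Write $G=\{g=0\}$ and $X=\{f=g=0\}$. The hypersurfaces $f-gh=0$, $h\in S_e$,
form a dense open subset of $\lc$. By Bertini's Theorem the general one is
smooth outside $X$. Each of them cuts the scheme $X$ on $G$, hence is smooth at
the smooth points of $X$. At a singular point $x$ of $X$ its differential is
$df(x)-h(x)dg(x)$, which vanishes for at most one value of $h(x)$ because
$dg(x)\neq0$. There are finitely many such points, so the general member of
$\lc$ is smooth.

Assume from now on that $e>0$ and $\delta\geq0$. For each Hilbert polynomial
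$\chi$, let $\hc_\chi\to\lc$ be the relative Hilbert scheme of subschemes of
the members of $\lc$. It is projective, and by generic flatness it is flat
(possibly empty) over a dense open subset of $\lc$. Let $F$ be any smooth
member of $\lc$ lying in all of these countably many open sets. We have
$X=F\cap G$, so we may take $f$ to be an equation of $F$. Let $Z\subset F$ be
an integral subvariety of dimension $m$. We must show that $[Z]$ comes from
$NS_m(X)$, and we may assume $Z\not\subset G$.

\smallskip
{\it Step 1: $Z$ moves along every pencil (\ref{pencil}).} Fix a nonzero
$h\in S_e$, and restrict $\hc_\chi$ to the pencil, where $\chi$ is the Hilbert
polynomial of $Z$. By flatness, an irreducible component through the point
$(Z,F)$ dominates the pencil. In this component choose an irreducible curve
through $(Z,F)$ which is not contained in a fibre, and normalize it. We obtain
a smooth connected projective curve $C$, a nonconstant map $\sigma:C\to\Ps^1$,
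a point $c_0\in\sigma^{-1}(0)$, and a flat family $\zc\subset C\times\Ps$ with
fibres
$$
Z_c\subset F_{\sigma(c)},\qquad Z_{c_0}=Z.
$$
Since $\zc$ is flat and proper over $C$ and has an integral fibre, it is
integral, of dimension $m+1$.

Let $C^\circ\subset C$ be the set where $F_{\sigma(c)}$ is smooth. It is the
complement of a finite set, so it is connected, and it contains
$\sigma^{-1}(0)$. Over $C^\circ$ the classes
$[Z_c]\in H_{2m}(F_{\sigma(c)})$ are locally constant, being the restrictions
of the class of $\zc$ to the fibres of a smooth proper family. As $\sigma$ is
an open map, the transport of $[Z]$ to $F_s$ is algebraic for all small $s$.
This holds for every $h$, so Lemma \ref{rational} applies to $\gamma=[Z]$.

\smallskip
Now choose $h$ so that $M=\{h=0\}$ does not contain $Z$ and $F\cap M$ is smooth
of dimension $2m-1$. Keep the notation of Step 1 for this $h$.

\smallskip
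{\it Step 2: $[Z_c]=[Z]$ in $H_{2m}(F)$ for every $c\in\sigma^{-1}(0)$.} For
$P\in S_{\delta+n}$ and $c\in C^\circ$, let $\psi_P(c)$ be the integral of
$P\Omega/(f-\sigma(c)gh)^{m+1}$ over the tube over $[Z_c]$. The function
$\psi_P$ is holomorphic on $C^\circ$, because locally the cycle of integration
can be kept fixed. Near $c_0$ it equals $\varphi_P\circ\sigma$, where
$\varphi_P$ is the rational function of Lemma \ref{rational}. By the identity
theorem, $\psi_P=\varphi_P\circ\sigma$ on all of $C^\circ$. In particular
$\psi_P(c)=\psi_P(c_0)$ whenever $\sigma(c)=0$. By flatness $Z_c$ and $Z$ also
have the same degree, so $[Z_c]=[Z]$ by (G2).

\smallskip
{\it Step 3: summing over $\sigma^{-1}(0)$.} Let $p:\zc\to\Ps$ be the
projection. Its image contains $Z$, so it does not lie in $G\cup M$. Viewing
$\sigma$ as a nonzero rational function on $\zc$, we have
$$
\sigma=p^*\Big(\frac{f}{gh}\Big).
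$$
Hence $p^*F$ is a Cartier divisor on $\zc$, and outside $p^{-1}(G\cup M)$ it
coincides with the divisor of zeros of $\sigma$. The latter is
$\sum_{\sigma(c)=0}\mu_cZ_c$, where $\mu_c$ is the multiplicity of $\sigma$ at
$c$. Both divisors are supported on $p^{-1}(F)$. So, as $m$-cycles,
$$
p^*F=\sum_{\sigma(c)=0}\mu_cZ_c+D,
\qquad\text{with $D$ supported on $p^{-1}\big(X\cup(F\cap M)\big)$.}
$$
Push this equality forward to $F$. By the projection formula (\cite{Fulton},
Proposition 2.3) and Step 2,
\begin{equation}\label{trace}
(\deg\sigma)\,[Z]=F\cdot p_*[\zc]-p_*[D]\qquad\text{in }H_{2m}(F).
\end{equation}

Let $\eta\in H_{2m}(F)$ be the class of a linear section. The cycle $p_*[\zc]$
is rationally equivalent in $\Ps$ to a multiple of a linear space, so
$F\cdot p_*[\zc]$ is a multiple of $\eta$. Each component of $p_*D$ lies in $X$
or in $F\cap M$, and in the second case its class is a multiple of $\eta$ by
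(L). Finally $k\eta$ is the class of a linear section of $X$. Thus the
right-hand side of (\ref{trace}) comes from $NS_m(X)$, and so does $[Z]$.
\end{proof}

\begin{remark}
The smoothness of $G$ and the hypothesis on the singularities of $X$ were used
only to produce a smooth member of $\lc$. So, for $n>k$ and $n\geq2+2/m$, the
surjectivity holds for every complete intersection of bi-degree $(k,n)$ which
lies on some smooth hypersurface of degree $n$.
\end{remark}

\begin{proof}[Proof of Corollary \ref{coro}]
By Theorem \ref{mmain}, $F$ is smooth and $NS_m(X)\to NS_m(F)$ is surjective.
By Theorem \ref{main} it is injective. It remains to recall why (\ref{factor})
holds.

The threefold $X$ is a normal complete intersection, hence projectively normal.
So it is factorial exactly when its divisor class group $\operatorname{Cl}(X)$
is generated by the hyperplane class (\cite{Hartshorne}, II, Exercises 6.3 and
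8.4). This condition clearly implies $\dim NS_2(X)=1$.

Conversely, assume $\dim NS_2(X)=1$, and let $Y$ be a general hyperplane
section of $X$. It is a smooth complete intersection surface. By the Lefschetz
Hyperplane Theorem, $\operatorname{Pic}(Y)$ embeds in the torsion free group
$H^2(Y;\bZ)$, in which the hyperplane class is indivisible. By our assumption,
any Weil divisor class of $X$ restricts in $H^2(Y;\bZ)$ to a rational multiple
of the hyperplane class, hence to an integral multiple. For a normal projective
threefold, restriction of divisor classes to a general hyperplane section is
injective (\cite{RS1}, Theorem 1). Therefore $\operatorname{Cl}(X)$ is
generated by the hyperplane class.
\end{proof}

\end{document}
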